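\documentclass[12pt]{article}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}

\title{A short proof of the sharp Fourier restriction theorem\\ for cones of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Buschenhenke's restriction theorem for cones in $\R^3$ over plane curves of finite type, including the Lorentz space bounds on the critical line. It consists of one change of variables, one application of the Hausdorff--Young inequality and one elementary integral, followed by real interpolation. No dyadic decomposition, fractional integration or earlier restriction theorem is needed.
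\end{abstract}

\tableofcontents

\section{Introduction and statement of the result}

\subsection{Introduction}

Given a compact hypersurface $S\subset\R^n$ with surface measure $\sigma$, the restriction problem asks for the exponents $p,q$ such that
\[
 \|\hat f|_S\|_{L^q(S,\sigma)}\le C\|f\|_{L^p(\R^n)}\qquad\text{for all }f\in\s(\R^n),
\]
where $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}\dd x$. For the sphere and $q=2$ the answer is the Stein--Tomas range $p\le\frac{2n+2}{n+3}$, see \cite{St}. The circle was settled for all exponents by Fefferman and Stein \cite{F} and Zygmund \cite{Z}, and the circular cone in $\R^3$ by Barcel\'o \cite{Ba1}.

When the curvature of a plane curve vanishes to finite order, as for $(s,s^m)$ with $m\ge3$, the range shrinks. Sj\"olin \cite{Sj} proved estimates with a curvature weight, and Sogge \cite{So} found the sharp unweighted ones. For cones over such curves, Barcel\'o \cite{Ba2} obtained part of the range. Nicola \cite{N} deduced Lebesgue space estimates for developable surfaces of finite type from Sogge's theorem, by cutting the surface into plane slices. Buschenhenke \cite{Bu} proved Theorem~\ref{main} below by discretising the cone and counting the overlaps of sums of the pieces.

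The shortest derivation of this theorem known to us is in the appendix of Hickman's paper \cite{Hi}. It combines Nicola's slicing with Sogge's theorem and interpolation. There the difficulty caused by the flat point is left to Sogge's theorem, which has the same critical exponents.

Here we prove the theorem from scratch, directly on the cone. We square the extension operator, change variables and apply the Hausdorff--Young inequality. This opening is classical for curves \cite{F,Z,Ho}, and a version for the circular cone can be found in \cite{Q}. It leads to an integral of a negative power of a Jacobian $J(s,t)$, which is traditionally estimated by fractional integration; see also \cite{C} for degenerate curves. The simplification lies in the treatment of this integral. Near a point of type $M\ge3$ we use the deliberately weakened bound
\[
 J(s,t)\gtrsim s^{\frac{M-1}2}(s-t)^{\frac{M-1}2},\qquad 0<t<s,
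\]
which gives the flat point and the diagonal the same exponent. For data dominated by a characteristic function, it then suffices to integrate first in $t$ and then in $s$. Both integrals converge precisely in the range of the theorem.

\subsection{The main theorem and its range}

Let $\gamma\subset\R^2$ be a compact $C^2$ curve, possibly with endpoints. Near any of its points we may write it, after a Euclidean motion, as the graph of a function $\Phi$ with $\Phi(0)=\Phi'(0)=0$. The point has \emph{type} $m\ge2$ if $\Phi$ is $m$ times differentiable at $0$ and $\Phi^{(m)}(0)$ is the first non-zero derivative there. We assume that every point has a type, and that the largest one is $M<\infty$. Let $\sigma$ be the surface measure on
\[
 \Gamma=\{(z\xi,z):\ \xi\in\gamma,\ 1\le z\le2\}\subset\R^3 .
\]

\begin{theorem}[{\cite[Theorem 1]{Bu}}]\label{main}
Let $M\ge3$, $1<p<\frac{M+1}M$, $1\le q,r\le\infty$ and $\frac1q\ge\frac{M+1}{p'}$. Then
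\begin{equation}\label{lorentz}
 \|\hat f|_\Gamma\|_{L^{q,r}(\Gamma,\sigma)}\le C\|f\|_{L^{p,r}(\R^3)}\qquad\text{for all }f\in\s(\R^3).
\end{equation}
If in addition $p\le q$ or $\frac1q>\frac{M+1}{p'}$, then
\begin{equation}\label{strong}
 \|\hat f|_\Gamma\|_{L^{q}(\Gamma,\sigma)}\le C\|f\|_{L^{p}(\R^3)}\qquad\text{for all }f\in\s(\R^3).
\end{equation}
For $p=1$, \eqref{strong} holds for all $q$, and \eqref{lorentz} holds for $r=1$, $q<\infty$.
\end{theorem}

We have made explicit two provisos that the statement in \cite{Bu} needs. First, at $p=1$ the estimate \eqref{lorentz} is false for all other $q,r$ (Remark~\ref{pone}). Second, the proof in \cite{Bu} assumes type at least $3$. For $M=2$ the bound $p<\frac32$ has to be replaced by $p<\frac43$, as the circular cone shows, and our argument covers that case too (Remark~\ref{two}).

The proof occupies Sections~\ref{reduction}--\ref{completion}. The textbook facts it uses are stated in the appendix. Section~\ref{sharp} is a supplement: it shows that the range of \eqref{strong} is exact and, for $M\ge4$, proves the endpoint bound asked about in \cite{Bu}. Implicit constants may depend on the curve and on the exponents.

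\section{Reduction to an estimate for sets}\label{reduction}

\subsection{Localisation}

At a point of type $m$, Taylor's formula gives $\Phi''(s)=(a+o(1))s^{m-2}$ with $a\ne0$. Consider the two sides of the point separately, and reflect the axes if necessary. Since $s^{m-2}\ge s^{M-2}$ on $[0,1]$, compactness shows that $\gamma$ is a finite union of arcs congruent to graphs of the following kind.

\begin{definition}
Let $0<\delta\le1$ and $c>0$, and let $\Phi\in C^2[0,\delta]$ satisfy
\begin{equation}\label{hyp}
 \Phi''(s)\ge c\,s^{M-2}.
\end{equation}
Put $\Omega=(0,\delta)\times(1,2)$ and $X(s,z)=(zs,z\Phi(s),z)$. For bounded measurable $g$ on $\Omega$, set
\[
 Eg(x)=\int_\Omega g(s,z)\,e^{-ix\cdot X(s,z)}\dd s\dd z,\qquad x\in\R^3 .
\]
\end{definition}

A congruence $\xi\mapsto O\xi+\xi_0$ of the plane lifts to the linear map $(\xi,z)\mapsto(O\xi+z\xi_0,z)$ of determinant $\pm1$, which carries cones to cones. Such a map affects restriction estimates only through the constant. Moreover $|\partial_sX\times\partial_zX|\approx1$. We may therefore replace each piece of $(\Gamma,\sigma)$ by $X(\Omega)$ with the measure $\mathrm ds\dd z$.

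\subsection{The central estimate}

\begin{theorem}\label{sets}
Let $M\ge3$, $M+1<p'<\infty$ and $\frac1q=\frac{M+1}{p'}$. If $A\subset\Omega$ is measurable and $|g|\le\chi_A$, then
\[
 \|Eg\|_{p'}\lesssim|A|^{1/q'}.
\]
\end{theorem}

Before proving this, we deduce the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{main}]
The case $p=1$ follows from $\|\hat f\|_\infty\le\|f\|_1$ and $\sigma(\Gamma)<\infty$. Let $1<p<\frac{M+1}M$, which means $M+1<p'<\infty$, and put $\tilde q=\frac{p'}{M+1}$.

Given $f\in L^1\cap L^p$ and $\lambda>0$, let $A=\{|\hat f\circ X|>\lambda\}\subset\Omega$. Choose $g$ with $|g|=\chi_A$ such that $g\cdot(\hat f\circ X)\ge0$. By Fubini's theorem, H\"older's inequality and Theorem~\ref{sets},
\[
 \lambda|A|\le\int_\Omega g\cdot(\hat f\circ X)=\int_{\R^3}f\cdot Eg\lesssim\|f\|_p\,|A|^{1-1/\tilde q}.
\]
Adding the finitely many pieces of $\Gamma$, we obtain $\|\hat f|_\Gamma\|_{\tilde q,\infty}\lesssim\|f\|_p$.

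This holds for every $p\in(1,\frac{M+1}M)$, and the points $(\frac1p,\frac1{\tilde q})$ fill an open line segment. The Marcinkiewicz theorem therefore gives
\[
 \|\hat f|_\Gamma\|_{\tilde q,r}\lesssim\|f\|_{p,r},\qquad1\le r\le\infty,
\]
on the whole segment. This is \eqref{lorentz} for $q=\tilde q$. For $q<\tilde q$, both \eqref{lorentz} and \eqref{strong} follow because $L^{\tilde q,r}(\Gamma)$ embeds in $L^{q,r}(\Gamma)$ and in $L^q(\Gamma)$. For $q=\tilde q\ge p$, take $r=p$ and use $L^{q,p}\subset L^q$ to get \eqref{strong}.
\end{proof}

\section{Estimation of the Jacobian}

Let $D=\{(s,z,t,w)\in\Omega\times\Omega:\ t<s\}$, and on $D$ put
\[
 J=\Phi'(s)-\Phi'(t).
\]
From \eqref{hyp} and $t^{M-1}\le s^{M-2}t$ we get
\begin{equation}\label{J}
 J\ge\frac c{M-1}\,(s^{M-1}-t^{M-1})\gtrsim s^{M-2}(s-t)>0 .
\end{equation}

\begin{lemma}\label{integral}
Let $M\ge3$ and $0<\alpha<\frac2{M-1}$. Then every measurable $A\subset\Omega$ satisfies
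\[
 \int_{D\cap(A\times A)}J^{-\alpha}\lesssim|A|^{2-\alpha(M-1)}.
\]
\end{lemma}

\begin{proof}
We may assume $|A|>0$. For $0<\beta<1$ and $a\in\R$,
\begin{equation}\label{single}
 \int_A|t-a|^{-\beta}\dd t\dd w\le\int_{|t-a|\le|A|}|t-a|^{-\beta}\dd t+|A|^{-\beta}|A|\lesssim|A|^{1-\beta}.
\end{equation}
Since $s\ge s-t$ and $M\ge3$, we may replace the factor $s^{(M-3)/2}$ in \eqref{J} by $(s-t)^{(M-3)/2}$. This yields
\[
 J^{-\alpha}\lesssim s^{-\beta}(s-t)^{-\beta},\qquad\beta=\alpha\,\frac{M-1}2<1 .
\]
Applying \eqref{single} first with $a=s$ and then with $a=0$, we find
\[
 \int_{D\cap(A\times A)}J^{-\alpha}\lesssim\int_As^{-\beta}\Big(\int_A|t-s|^{-\beta}\dd t\dd w\Big)\dd s\dd z\lesssim|A|^{2-2\beta}.\qedhere
\]
\end{proof}

\section{An $L^p$-estimate for the square}

For bounded measurable $H$ on $D$, define
\[
 BH(x)=\int_DH(s,z,t,w)\,e^{-ix\cdot(X(s,z)+X(t,w))}\dd s\dd z\dd t\dd w .
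\]
By the symmetry $(s,z)\leftrightarrow(t,w)$,
\begin{equation}\label{square}
 (Eg)^2=2BH\qquad\text{for }H=g(s,z)\,g(t,w).
\end{equation}

\begin{lemma}\label{HY}
For $0<\alpha\le1$ we have
\[
 \|BH\|_{1+1/\alpha}^{1+\alpha}\lesssim\int_D|H|^{1+\alpha}J^{-\alpha}.
\]
\end{lemma}

\begin{proof}
Fix $w\in(1,2)$. On the open set $\{0<t<s<\delta,\ 1<z<2\}$ consider
\[
 T_w(s,z,t)=X(s,z)+X(t,w)=\big(zs+wt,\ z\Phi(s)+w\Phi(t),\ z+w\big).
\]
Its Jacobian determinant has absolute value $zwJ\ge J>0$. The map is also injective. Indeed, the third coordinate determines $z$, and the first then confines $(s,t)$ to a line segment in the triangle $0<t<s<\delta$. Along this segment the second coordinate has $s$-derivative $zJ>0$.

Let $h_w$ be the integrable function on $\R^3$ that vanishes outside the image of $T_w$ and satisfies $h_w\circ T_w=H/(zwJ)$. Changing variables, we get
\[
 BH=\int_1^2\widehat{h_w}\dd w,\qquad
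 \|h_w\|_{1+\alpha}^{1+\alpha}=\int|H|^{1+\alpha}(zwJ)^{-\alpha}\dd s\dd z\dd t .
\]
The exponent dual to $1+\alpha\in(1,2]$ is $1+1/\alpha$. Hence the Minkowski, Hausdorff--Young and H\"older inequalities give
\[
 \|BH\|_{1+1/\alpha}^{1+\alpha}\lesssim\Big(\int_1^2\|h_w\|_{1+\alpha}\dd w\Big)^{1+\alpha}
 \le\int_1^2\|h_w\|_{1+\alpha}^{1+\alpha}\dd w\le\int_D|H|^{1+\alpha}J^{-\alpha}.\qedhere
\]
\end{proof}

\section{Completion of the proof}\label{completion}

\begin{proof}[Proof of Theorem~\ref{sets}]
Put $\alpha=\frac2{p'-2}$, so that $1+\frac1\alpha=\frac{p'}2$. The hypothesis $p'>M+1$ says exactly that $\alpha<\frac2{M-1}$; in particular $\alpha<1$. By \eqref{square} and Lemmas~\ref{HY} and~\ref{integral},
\begin{equation}\label{final}
 \|Eg\|_{p'}^{2(1+\alpha)}=\|(Eg)^2\|_{1+1/\alpha}^{1+\alpha}
 \lesssim\int_{D\cap(A\times A)}J^{-\alpha}\lesssim|A|^{2-\alpha(M-1)}.
\end{equation}
It remains to note that
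\[
 \frac{2-\alpha(M-1)}{2(1+\alpha)}=1-\frac{M+1}{p'}=\frac1{q'}.\qedhere
\]
\end{proof}

\begin{remark}\label{two}
If $M=2$ and $4<p'<\infty$, then $\alpha<1$ and $J\gtrsim s-t$. One application of \eqref{single} bounds the integral in \eqref{final} by a multiple of $|A|^{2-\alpha}$, so \eqref{final} still holds. Thus Theorem~\ref{main} is valid for $M=2$ with $p<\frac43$.
\end{remark}

\section{On the necessity of the conditions}\label{sharp}

The next proposition is known \cite{So,Bu,Hi}. Its proof combines Knapp's example with the standard device of separating translates.

\begin{proposition}
Let $1<p<\infty$ and $1\le q,r\le\infty$.
\begin{enumerate}
\item Each of \eqref{lorentz} and \eqref{strong} implies $\frac1q\ge\frac{M+1}{p'}$.
\item If $\frac1q=\frac{M+1}{p'}$, then \eqref{strong} implies $p\le q$.
\end{enumerate}
In particular, \eqref{strong} fails for $p\ge\frac{M+1}M$.
\end{proposition}

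\begin{proof}
Localise at a point of type $M$, so that $|\Phi(s)|\lesssim s^M$. Let $\psi\in C_0^\infty(\R^3)$ be supported in $\{\frac12<\xi_1<8\}$ and equal to $1$ on $[1,4]\times[-K,K]\times[1,2]$, with $K$ large. Define $f_j$ by
\[
 \hat f_j(\xi)=\psi(2^j\xi_1,2^{jM}\xi_2,\xi_3).
\]
Then $\|f_j\|_{p,r}\approx\|f_j\|_p\approx2^{-j(M+1)/p'}$. For large $j$ we have $\hat f_j\circ X=1$ on $(2^{-j},2^{1-j})\times(1,2)$, a set of measure $2^{-j}$. Either estimate therefore forces $2^{-j/q}\lesssim2^{-j(M+1)/p'}$, which proves (i).

For (ii), let $f=\sum_j2^{j/q}f_j(\cdot-y_j)$, where $j$ runs over $N$ large multiples of $4$. The $\hat f_j$ have disjoint supports, so $\|\hat f|_\Gamma\|_q\gtrsim N^{1/q}$. If the points $y_j$ are far enough apart, then $\|f\|_p\lesssim N^{1/p}$. Let $N\to\infty$.
\end{proof}

At $p=\frac{M+1}M$, Lemma~\ref{HY} still gives a substitute when $M\ge4$. The argument is the usual splitting of real interpolation; compare \cite[Section 7]{BOS} for endpoint bounds on degenerate curves.

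\begin{proposition}
If $M\ge4$, then \eqref{lorentz} holds for $p=\frac{M+1}M$ and $q=r=1$.
\end{proposition}

\begin{proof}
Since $|\int f\cdot Eg|\lesssim\|f\|_{p,1}\|Eg\|_{p',\infty}$, it suffices to show $\|Eg\|_{M+1,\infty}\lesssim1$ for $|g|\le1$. Put $\theta=\frac2{M-1}<1$. By \eqref{J}, for all $\e>0$,
\[
 |D\cap\{J\le\e\}|\lesssim\int_0^\infty\min(s,\e s^{2-M})\dd s\lesssim\e^\theta .
\]
Summing over the sets $\{2^k\e<J\le2^{k+1}\e\}$, $k\ge0$, we get $\int_{D\cap\{J>\e\}}J^{-1}\lesssim\e^{\theta-1}$.

In \eqref{square}, write $H=H_0+H_1$ with $H_0=H\chi_{\{J\le\e\}}$. Then $\|BH_0\|_\infty\le C\e^\theta$, and $\|BH_1\|_2^2\lesssim\e^{\theta-1}$ by Lemma~\ref{HY} with $\alpha=1$. Given $\lambda>0$, choose $\e$ with $C\e^\theta=\lambda^2/4$. Chebyshev's inequality yields
\[
 |\{|Eg|>\lambda\}|\le|\{|BH_1|>\lambda^2/4\}|\lesssim\lambda^{-4}\e^{\theta-1}\approx\lambda^{-(M+1)}.\qedhere
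\]
\end{proof}

\begin{remark}\label{pone}
Let $p=1$. If $q=\infty$ and $r<\infty$, then $L^{q,r}=\{0\}$ and \eqref{lorentz} fails. It also fails for every $q$ when $r>1$. To see this, take $\eta\in C_0^\infty(\{1<|x|<2\})$ with integral $1$, and let $f=\sum_{j=1}^N8^j\eta(2^j\,\cdot)$. Then $\|f\|_{1,r}\lesssim N^{1/r}$, whereas $\hat f=N+O(1)$ on $\Gamma$.
\end{remark}

\section{Appendix}

Besides the inequalities of H\"older and Minkowski, the proof of Theorem~\ref{main} uses only the following facts, for which see \cite[Chapter V]{SW}.

\medskip\noindent\textbf{Hausdorff--Young inequality.} If $1\le a\le2$, then $\|\hat h\|_{a'}\lesssim\|h\|_a$ for $h\in L^1\cap L^a(\R^3)$.

\medskip\noindent\textbf{Lorentz spaces.} With $h^*$ the decreasing rearrangement of $h$, let $\|h\|_{q,r}$ be the norm of $\tau^{1/q}h^*(\tau)$ in $L^r((0,\infty),\mathrm d\tau/\tau)$. Then $L^{q,q}=L^q$, and $L^{q,r_1}\subset L^{q,r_2}$ for $r_1\le r_2$. On a space of finite measure, $L^{\tilde q,\infty}\subset L^{q,1}$ for $q<\tilde q$. All these embeddings are continuous.

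\medskip\noindent\textbf{Marcinkiewicz theorem} \cite[Chapter V, Theorem 3.15]{SW}. Let $1\le p_0<p_1<\infty$ and $1\le q_0,q_1\le\infty$ with $q_0\ne q_1$. Let $T$ be a linear operator from $L^1(\R^3)$ to measurable functions on a $\sigma$-finite measure space, such that $\|Tf\|_{q_i,\infty}\lesssim\|f\|_{p_i}$ for $f\in L^1\cap L^{p_i}$, $i=0,1$. If $(\frac1p,\frac1q)$ lies in the open segment joining $(\frac1{p_0},\frac1{q_0})$ and $(\frac1{p_1},\frac1{q_1})$, then $\|Tf\|_{q,r}\lesssim\|f\|_{p,r}$ for all $1\le r\le\infty$ and $f\in L^1\cap L^{p,r}$.

\end{document}
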